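# An elementary proof of the group-RIP for random block diagonal matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koep, Behboodi and Mathar proved that subgaussian block diagonal matrices are restricted isometries on group-sparse vectors. Their proof rests on the Krahmer–Mendelson–Rauhut theorem on suprema of chaos processes, a noncommutative Khintchine inequality, and an extension of Maurey's lemma. We give a short proof whose only concentration tools are Bernstein's inequality and the bounded differences inequality. The key observation is that, for the measurement matrix $B$, the process $\sqrt{2+\|Bx\|^2-\|x\|^2}$ has subgaussian increments with respect to the largest block norm. The resulting bound is stronger than the original one. With matrix analogues of the two inequalities, the same proof handles identical blocks.

## 1. Introduction

### Setting

Let $D=dL$. Partition $\{1,\dots,D\}$ into nonempty groups $I_1,\dots,I_G$, and let $g$ be the largest group size. We write $\|\cdot\|$ for the Euclidean norm and $x_I$ for the restriction of $x$ to $I$. For $1\le s\le G$, let $\Omega$ be the set of unit vectors in $\mathbb C^D$ supported on at most $s$ groups.

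Let $\Psi$ be a unitary $D\times D$ matrix, with rows $\psi_1,\dots,\psi_D$ and consecutive row blocks $\Psi_1,\dots,\Psi_L\in\mathbb C^{d\times D}$. For random matrices $\Phi_1,\dots,\Phi_L\in\mathbb R^{m\times d}$, put
$$
B=m^{-1/2}\operatorname{diag}(\Phi_1,\dots,\Phi_L)\,\Psi,\qquad
Q(x)=\|Bx\|^2-\|x\|^2,\qquad
\delta_s=\sup_{x\in\Omega}|Q(x)|.
$$
Thus $\delta_s$ is the group restricted isometry constant of $B$.

Throughout, $\delta,\eta\in(0,1)$ and $\|X\|_{\psi_p}=\inf\{t>0:\mathbb E e^{|X|^p/t^p}\le2\}$. Constants implicit in $\lesssim$ depend only on the subgaussian parameter.

### Previous results

The main theorem of Koep, Behboodi and Mathar [1] is as follows. Suppose all entries of the blocks are independent and centered, with variance one and $\psi_2$-norm at most $\tau$. Then $\delta_s\le\delta$ with probability at least $1-\eta$, provided
$$
m\ge C_\tau\delta^{-2}\Big[s\mu^2\log D\,\log^2 s\,\big(\log G+g\log(s/\mu)\big)+\log(1/\eta)\Big],
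\tag{1}
$$
where
$$
\mu=\min\Big\{\sqrt d\,\max_{r,i}\|(\psi_r)_{I_i}\|,\ 1\Big\}.
$$

Their second theorem treats identical blocks $\Phi_1=\dots=\Phi_L$. Let $M(x)$ be the $L\times d$ matrix with rows $(\Psi_lx)^T$. The sufficient condition is then (1) with $\mu$ replaced by
$$
\omega=\min\Big\{\sqrt g\,\max_j\|M(e_j)\|_{\rm op},\ \sqrt L\,\max_{l,i}\|(\Psi_l)_{I_i}\|_{\rm op}\Big\}.
$$
Here $(\Psi_l)_{I_i}$ consists of the columns of $\Psi_l$ indexed by $I_i$.

We read the logarithms of $D$, $s$, $s/\mu$ and $s/\omega$ in these conditions as $\max\{1,\log(\cdot)\}$. For the main theorem with $s\ge2$, this changes only the constant. In general some such convention is necessary. If $s=G$, then $\delta_s<1$ forces $m\ge d$. Read literally, however, the first term of (1) vanishes when $s=G=1$. For identical blocks it is only $O(\log D)$ when $\Psi$ is the identity, $L=4$, $s=G=2$ and $g\ge4$, since then $\omega=2$.

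These theorems extend the case $g=1$, due to Eftekhari, Yap, Rozell and Wakin [2]. Both papers write $\delta_s$ as the supremum of a chaos process and apply the theorem of Krahmer, Mendelson and Rauhut [3], whose proof Dirksen [4] simplified and sharpened. That theorem is proved by decoupling, a separate Gaussian argument for the diagonal terms, generic chaining, and a self-bounding moment inequality.

The extension of [1] to heavier tails by Chen, Dai and Ding [5] follows the same route. Burstein, Iosevich and Krause [6] recently obtained sharper logarithmic factors by entropic descent for a different model, row sampling of flat unitary matrices. I know of no earlier proof of (1) that avoids the chaos theorem.

### Results

Define two norms on $\mathbb C^D$:
$$
\|x\|_*=\max_l\|\Psi_lx\|,\qquad \|x\|_\circ=\|M(x)\|_{\rm op}.
$$
Both are at most $\|x\|$, because $\sum_l\|\Psi_lx\|^2=\|x\|^2$. Let $\nu$ and $\nu_\circ$ be the maxima of $\|z\|_*$ and $\|z\|_\circ$, respectively, over unit vectors $z$ supported on a single group.

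**Theorem 1 (independent blocks).** *Suppose the $mL$ rows of $\Phi_1,\dots,\Phi_L$ are independent. Suppose each row $\phi$ satisfies $\mathbb E\phi\phi^T=\mathrm{Id}$ and $\|\phi^Ta\|_{\psi_2}\le K\|a\|$ for all $a\in\mathbb R^d$. Then $\delta_s\le\delta$ with probability at least $1-\eta$, provided*
$$
m\ge C_K\delta^{-2}\Big[s\nu^2\log(2L)\log^2(2s)\,(g+\log G)+\min\{1,s\nu^2\}\log(1/\eta)\Big].
\tag{2}
$$

**Theorem 2 (identical blocks).** *Suppose $\Phi_1=\dots=\Phi_L=\Phi$, where $\Phi$ has independent centered entries with variance one and $\psi_2$-norm at most $K$. Then the same conclusion holds under (2), with $\nu$ replaced by $\nu_\circ$ and $\log(2L)$ by $\log(L+d)$.*

These imply both theorems of [1]:

- Rows with independent entries as in [1] satisfy the hypothesis of Theorem 1 with $K=C\tau$ [7, Proposition 2.6.1].
- If $z$ is a unit vector supported on one group, each of the $d$ coordinates of $\Psi_lz$ has modulus at most $\max_{r,i}\|(\psi_r)_{I_i}\|$. Together with $\nu\le1$, this gives $\nu\le\mu$.
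- For the same $z$, we have $\|z\|_\circ\le\sum_j|z_j|\,\|e_j\|_\circ\le\sqrt g\max_j\|e_j\|_\circ$ and $\|z\|_\circ\le\sqrt L\,\|z\|_*$. Hence $\nu_\circ\le\omega$.
- Both $2L$ and $L+d$ are at most $2D$.

### What is new

The main contribution is the proof of Theorem 1, which replaces the machinery of [1] as follows.

| In [1] | Here |
|---|---|
| The chaos theorem [3, 4] | Two applications of Bernstein's inequality (Lemma 3) |
| Extended Maurey lemma and noncommutative Khintchine inequality | Sampling from one fixed finite set, with bounded differences (Lemma 4) |
| The $\gamma_2$ functional and a two-regime entropy integral | A union bound along a chain of $\lceil\log_2s\rceil+1$ steps |

The new step is Lemma 3, together with its matrix form, Lemma 5. It combines two known devices.

- Passing from a squared norm to a norm to obtain subgaussian increments is due to Schechtman [8] and to Liaw, Mehrabian, Plan and Vershynin [9]. They treat dense matrices and the Euclidean metric.
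- Treating the largest coefficients of a sum separately is a standard device; see Montgomery-Smith [10] and Mendelson [11].

The sampling in Lemma 4 is Maurey's classical argument [12], which Rudelson and Vershynin [13] combined with chaining to prove restricted isometry bounds. Both the sampling and the chain are written out in full below.

The bound also improves. The factor $\log(s/\mu)$ multiplying $g$, which [1] conjectured to be an artifact, disappears. Moreover, $\nu$ can be much smaller than $\mu$. For example, let $\Psi$ be the Fourier matrix and let each group lie in one residue class modulo $L$. The columns of $(\Psi_l)_{I_i}$ are then orthogonal, so $\nu^2=1/L$, whereas $\mu^2=\min\{g/L,1\}$. We do not claim that the remaining logarithms are optimal.

## 2. Three textbook facts

**Bernstein's inequality** [7, Section 2.7 and Theorem 2.8.1]. Let $Y_r$ be independent real random variables with $\|Y_r\|_{\psi_1}\le b_r$. For $u>0$, with probability at least $1-2e^{-u}$,
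$$
\Big|\sum_r(Y_r-\mathbb EY_r)\Big|\lesssim \sqrt u\,\Big(\sum_r b_r^2\Big)^{1/2}+u\max_r b_r .
$$
We apply it to products, for which $\|XY\|_{\psi_1}\le\|X\|_{\psi_2}\|Y\|_{\psi_2}$.

**Bounded differences** [7, Theorem 2.9.1]. Let $F$ be a real function of $k$ independent random variables. If changing one variable changes $F$ by at most $c$, then $\mathbb P(F\ge\mathbb EF+t)\le e^{-2t^2/(kc^2)}$ for $t>0$.

**Nets** [7, Corollary 4.2.13]. The unit sphere of $\mathbb C^n$ contains a $\frac14$-net $\mathcal N$ with at most $9^{2n}\le e^{5n}$ points. Every Hermitian matrix $H$ satisfies $\|H\|_{\rm op}\le2\max_{x\in\mathcal N}|x^*Hx|$, because $|x^*Hx-y^*Hy|\le2\|H\|_{\rm op}\|x-y\|$ for unit vectors $x,y$.

## 3. Proof of Theorem 1

### 3.1. A square root makes the increments subgaussian

Applied directly to $Q(x)-Q(y)$, Bernstein's inequality has a term linear in $u$, which is too large for our purpose. Only $u$ rows are responsible for that term. We bound their contribution by Cauchy–Schwarz, at the price of a factor $\|Bx\|+\|By\|$. Taking a square root cancels this factor.

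For $\|x\|\le1$, define
$$
f(x)=\sqrt{2+Q(x)}.
$$
Then $f(0)=\sqrt2$ and $f(x)\ge\max\{1,\|Bx\|\}$.

**Lemma 3.** *Fix $x,y$ in the Euclidean unit ball and an integer $u\ge1$. With probability at least $1-4e^{-u}$,*
$$
|f(x)-f(y)|\lesssim\sqrt{u/m}\;\|x-y\|_* .
$$

*Proof.* Put
$$
v=B(x-y),\qquad w=B(x+y),\qquad a=\|x-y\|_*/\sqrt m,\qquad \sigma_r=(\mathbb E|w_r|^2)^{1/2}.
$$
For any $z\in\mathbb C^D$, a coordinate of $Bz$ in block $l$ has the form $m^{-1/2}\phi^T\Psi_lz$. Its second absolute moment is $\|\Psi_lz\|^2/m$. Separating real and imaginary parts shows that its $\psi_2$-norm is at most $2K\|\Psi_lz\|/\sqrt m$. Hence $\mathbb E\|Bz\|^2=\|z\|^2$, and
$$
\mathbb E|v_r|^2\le a^2,\qquad \|v_r\|_{\psi_2}\lesssim a,\qquad \|w_r\|_{\psi_2}\lesssim\sigma_r,\qquad \sum_r\sigma_r^2=\|x+y\|^2\le4 .
$$
The variables $Y_r=\operatorname{Re}(\overline{v_r}w_r)=|(Bx)_r|^2-|(By)_r|^2$ are independent. They satisfy $\|Y_r\|_{\psi_1}\lesssim a\sigma_r$ and $|\mathbb EY_r|\le a\sigma_r$, and
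$$
f(x)^2-f(y)^2=\sum_r(Y_r-\mathbb EY_r).
$$

Let $R$ be a set of $u$ indices with the largest values of $\sigma_r$, or the set of all indices if $u\ge mL$. This set is deterministic, and $\sigma_r\le2/\sqrt u$ for $r\notin R$. Apply Bernstein's inequality to $(Y_r)_{r\notin R}$ and to $(|v_r|^2)_{r\in R}$. With probability at least $1-4e^{-u}$,
$$
\Big|\sum_{r\notin R}(Y_r-\mathbb EY_r)\Big|\lesssim a\sqrt u
\qquad\text{and}\qquad
\sum_{r\in R}|v_r|^2\lesssim a^2u .
$$
On this event, Cauchy–Schwarz gives
$$
\Big|\sum_{r\in R}(Y_r-\mathbb EY_r)\Big|
\le\Big(\sum_{r\in R}|v_r|^2\Big)^{1/2}\|w\|+a\sum_{r\in R}\sigma_r
\lesssim a\sqrt u\,(\|w\|+1).
$$
Adding the two parts,
$$
|f(x)^2-f(y)^2|\lesssim a\sqrt u\,\big(1+\|Bx\|+\|By\|\big)\lesssim a\sqrt u\,\big(f(x)+f(y)\big).
$$
Divide by $f(x)+f(y)$. ∎

### 3.2. Finite sets of test vectors

Put
$$
h=5g+\lceil\log G\rceil,\qquad \rho=12\,\nu\sqrt{s\log(2L)} .
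$$
For each choice of $s$ groups, take a $\frac14$-net of the unit vectors supported on them, as in Section 2. Let $T\subset\Omega$ be the union of these nets. Since $Q$ is a Hermitian form on each of these coordinate subspaces,
$$
|T|\le G^se^{5sg}\le e^{sh},\qquad \delta_s\le2\max_{x\in T}|Q(x)| .
\tag{3}
$$

**Lemma 4.** *For every integer $k\ge1$ there is a set $T_k\subset T$ with $|T_k|\le e^{kh}$ such that every point of $T$ is within $\|\cdot\|_*$-distance $\rho/\sqrt k$ of $T_k$. For $k\ge s$ we may take $T_k=T$.*

*Proof.* The last assertion follows from (3).

Let $U$ be the union of $\frac14$-nets of the unit spheres of the individual groups, so that $|U|\le e^h$. For $x\in T$ and $\theta\in\mathbb C^D$,
$$
\operatorname{Re}\langle\theta,x\rangle\le\sqrt s\,\max_i\|\theta_{I_i}\|\le2\sqrt s\,\max_{z\in U}\operatorname{Re}\langle\theta,z\rangle .
$$
The first inequality uses $\sum_i\|x_{I_i}\|\le\sqrt s$. For the second, when $\theta_{I_i}\ne0$, choose a point of the $i$-th net within $\frac14$ of $\theta_{I_i}/\|\theta_{I_i}\|$.

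Thus no hyperplane strictly separates $x$ from $2\sqrt s\,U$, so $x$ lies in the convex hull of this set. Write $x=\mathbb EZ$, where $Z$ takes values in $2\sqrt s\,U$. Then $\|Z\|_*\le b:=2\nu\sqrt s$.

Let $\bar Z$ be the average of $k$ independent copies of $Z$, and let $F_l=\|\Psi_l(\bar Z-x)\|$. By independence, $\mathbb EF_l^2\le b^2/k$. Changing one copy changes $F_l$ by at most $2b/k$. By bounded differences,
$$
\mathbb P\Big(F_l\ge\frac b{\sqrt k}\big(1+\sqrt{2\log(2L)}\big)\Big)\le\frac1{2L}.
$$
A union bound over $l$ shows that some value of $\bar Z$ satisfies
$$
\|\bar Z-x\|_*\le3b\sqrt{\log(2L)/k}=\frac{\rho}{2\sqrt k}.
\tag{4}
$$

There are at most $e^{kh}$ averages of $k$ elements of $2\sqrt s\,U$. By (4), the $\|\cdot\|_*$-balls of radius $\rho/(2\sqrt k)$ around them cover $T$. Form $T_k$ by choosing one point of $T$ from each ball that meets $T$. ∎

### 3.3. The union bound

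Put
$$
t=\log(8/\eta),\qquad k_j=2^j\lceil t/h\rceil,\qquad J=\lceil\log_2s\rceil .
$$
Then $k_J\ge s$, so $T_{k_J}=T$.

For $1\le j\le J$, link each point of $T_{k_j}$ to a $\|\cdot\|_*$-nearest point of $T_{k_{j-1}}$. For $j=0$, link each point of $T_{k_0}$ to $0$. These links are deterministic, and there are at most $e^{k_jh}$ of them at level $j$.

Apply Lemma 3 with $u=2k_jh$ to every link at level $j$. The probability that any of these estimates fails is at most
$$
\sum_{j=0}^J4e^{-k_jh}\le4\sum_{j\ge0}e^{-2^jt}\le8e^{-t}=\eta .
$$
Assume that they all hold. Along a link at level $j\ge1$, the change in $f$ is at most a constant times
$$
\sqrt{\frac{2k_jh}m}\cdot\frac{\rho}{\sqrt{k_{j-1}}}=2\rho\sqrt{\frac hm}.
$$

For level $0$, put $\beta=\min\{1,\nu\sqrt s\}$, so that $\beta\le\rho$. Every $x\in\Omega$ has $\|x\|_*\le\beta$, because $\|x\|_*\le\|x\|$ and $\|x\|_*\le\nu\sum_i\|x_{I_i}\|$. Also $k_0h\le t+h\le\log(1/\eta)+2h$. So the change in $f$ along a link at level $0$ is at most a constant times
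$$
\frac{\rho\sqrt h+\beta\sqrt{\log(1/\eta)}}{\sqrt m}.
$$

Every $x\in T$ is joined to $0$ by one link from each level. Therefore
$$
\varepsilon:=\max_{x\in T}|f(x)-\sqrt2|\lesssim\frac{(J+1)\rho\sqrt h+\beta\sqrt{\log(1/\eta)}}{\sqrt m}.
$$
Since $J+1\lesssim\log(2s)$ and $h\lesssim g+\log G$, condition (2) with $C_K$ large enough gives $\varepsilon\le\delta/8$. By (3),
$$
\delta_s\le2\max_{x\in T}|f(x)^2-2|\le2\varepsilon\,(\varepsilon+2\sqrt2)\le\delta .
$$
This proves Theorem 1, and with it the main theorem of [1]. ∎

## 4. Identical blocks

The rows of $B$ are now dependent. We replace the two scalar inequalities by standard matrix analogues. Below, $\xi\in\mathbb R^n$ has independent centered entries with variance one and $\psi_2$-norm at most $K$.

**Hanson–Wright inequality** [14, Theorem 1.1]. For a fixed $S\in\mathbb C^{n\times n}$, put $q(S)=\operatorname{Re}(\xi^TS\xi-\operatorname{tr}S)$. For $u>0$, with probability at least $1-2e^{-u}$,
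$$
|q(S)|\lesssim\sqrt u\,\|S\|_F+u\|S\|_{\rm op}.
$$
The complex case follows by applying the real one to $(S+\overline S)/2$.

**Matrix Hoeffding inequality** [15, Theorem 1.3, applied to Hermitian dilations]. If $S_1,\dots,S_k\in\mathbb C^{L\times d}$ are independent and centered, with $\|S_j\|_{\rm op}\le c$, then for $t>0$,
$$
\mathbb P\Big(\Big\|\frac1k\sum_jS_j\Big\|_{\rm op}\ge t\Big)\le(L+d)\,e^{-kt^2/(8c^2)} .
$$

In the analogue of Lemma 3, the $u$ largest singular values take the place of the $u$ rows of largest variance.

**Lemma 5.** *For $X\in\mathbb C^{p\times n}$ with $\|X\|_F\le1$, put $F(X)=\sqrt{2+\|X\xi\|^2-\|X\|_F^2}$. Fix two such matrices $X,Y$ and an integer $u\ge1$. With probability at least $1-4e^{-u}$,*
$$
|F(X)-F(Y)|\lesssim\sqrt u\,\|X-Y\|_{\rm op}.
$$

*Proof.* Put $V=X-Y$, $W=X+Y$ and $a=\|V\|_{\rm op}$. Let $P$ be the orthogonal projection onto the span of the first $\min\{u,p\}$ left singular vectors of $W$. Then
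$$
F(X)^2-F(Y)^2=q(V^*W)=q\big(V^*(\mathrm{Id}-P)W\big)+q(V^*PW).
$$
Since $\|W\|_F\le2$, we have $\|(\mathrm{Id}-P)W\|_{\rm op}\le2/\sqrt u$. So $V^*(\mathrm{Id}-P)W$ has Frobenius norm at most $2a$ and operator norm at most $2a/\sqrt u$. The matrix $V^*PV$ has rank at most $u$ and operator norm at most $a^2$.

Apply Hanson–Wright to these two matrices. With probability at least $1-4e^{-u}$,
$$
\big|q\big(V^*(\mathrm{Id}-P)W\big)\big|\lesssim a\sqrt u
\qquad\text{and}\qquad
\|PV\xi\|^2\lesssim a^2u .
$$
On this event, Cauchy–Schwarz gives
$$
|q(V^*PW)|\le\|PV\xi\|\,\|W\xi\|+\|PV\|_F\|W\|_F\lesssim a\sqrt u\,(\|W\xi\|+1).
$$
Since $F(X)\ge\max\{1,\|X\xi\|\}$, and likewise for $Y$, we obtain
$$
|F(X)^2-F(Y)^2|\lesssim a\sqrt u\,\big(F(X)+F(Y)\big).
$$
Divide by $F(X)+F(Y)$. ∎

*Proof of Theorem 2.* Let $\xi\in\mathbb R^{md}$ be the concatenation of the rows of $\Phi$, and put $X(x)=m^{-1/2}\,\mathrm{Id}_m\otimes M(x)$. This matrix is linear in $x$, and
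$$
\|X(x)\xi\|=\|Bx\|,\qquad \|X(x)\|_F=\|x\|,\qquad \|X(x)\|_{\rm op}=\|x\|_\circ/\sqrt m .
$$
So Lemma 5 gives Lemma 3 with $\|\cdot\|_\circ$ in place of $\|\cdot\|_*$.

In the proof of Lemma 4, only the estimate (4) depends on the norm. We now have $\|Z\|_\circ\le b:=2\nu_\circ\sqrt s$, so $M(Z-x)$ is centered and has operator norm at most $2b$. Matrix Hoeffding gives
$$
\mathbb P\Big(\|\bar Z-x\|_\circ\ge6b\sqrt{\log(L+d)/k}\Big)\le(L+d)^{-1/8}<1 .
$$
Hence Lemma 4 holds for $\|\cdot\|_\circ$ with $\rho=24\,\nu_\circ\sqrt{s\log(L+d)}$. Section 3.3 now applies verbatim, with $\beta=\min\{1,\nu_\circ\sqrt s\}$. ∎

**Remark.** Lemma 5 also yields the chaos bound that [1] takes as its starting point. This is not used above. Let $\mathcal M$ be a set of matrices, scaled to have Frobenius radius $1$. Let $r$ be its operator norm radius, and let $\gamma=\gamma_2(\mathcal M,\|\cdot\|_{\rm op})$ be Talagrand's functional.

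Lemma 5 says that $\|F(X)-F(Y)\|_{\psi_2}\lesssim\|X-Y\|_{\rm op}$. For such a process, the generic chaining bound [7, Theorem 8.5.5] gives $\sup_{X,Y\in\mathcal M}|F(X)-F(Y)|\lesssim\gamma+\sqrt u\,r$ with probability at least $1-2e^{-u}$. Link one point of $\mathcal M$ to $0$ by Lemma 5, square, and adjust constants. For $u\ge1$, with probability at least $1-e^{-u}$,
$$
\sup_{X\in\mathcal M}\big|\|X\xi\|^2-\|X\|_F^2\big|\lesssim\gamma^2+\gamma+\sqrt u\,r+u\,r^2 .
$$
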